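\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{titlesec,enumerate}
\usepackage{hyperref}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\titlespacing{\subsubsection}{0pt}{10pt}{.5em}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Knuth}{Knuth}
\newcommand{\Pl}{\mathbf{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\emp}{\varnothing}
\newcommand{\dfl}{\Rightarrow}
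\newcommand{\odfl}[1]{\overset{#1}{\Longrightarrow}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large COHERENCE OF KNUTH'S RELATIONS\\[5pt] BY INDUCTION ON THE FIRST COLUMN}

\bigskip\hrule height 1.5pt\bigskip

\begin{small}\begin{minipage}{14cm}
\noindent\textbf{Abstract --}
Hage and Malbos extended the Knuth presentation of the plactic monoid of type~A
to a finite coherent presentation, by a homotopical reduction of the column
presentation. We give a short direct proof of their theorem. One formula for the
first column of a tableau yields the hexagonal shape of the $3$-cells. Coherence
then follows by induction on the length of words, since after the first column
has been put in place only a shorter word remains to be rewritten. The induction
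uses neither a convergent presentation nor Tietze transformations, and it shows
that a subfamily of the $3$-cells is already sufficient.

\smallskip\noindent\textbf{M.S.C. 2010 -- 20M05, 18D05, 68Q42, 05E10.}
\end{minipage}\end{small}

\begin{small}\begin{minipage}{12cm}
\renewcommand{\contentsname}{}
\setcounter{tocdepth}{2}
\tableofcontents
\end{minipage}\end{small}
\end{center}

\section{Introduction}

\subsection*{Coherent presentations of plactic monoids}

\subsubsection*{Plactic monoids}

Two words on the alphabet $[n]=\{1<\dots<n\}$ have the same Schensted tableau
exactly when one can pass from one to the other by the rules
\begin{equation}\label{E:Knuth}
\eta_{x,y,z}: zxy\dfl xzy\quad(x\leq y<z),
\qquad
\epsilon_{x,y,z}: yzx\dfl yxz\quad(x<y\leq z),
\end{equation}
used in either direction~\cite{Schensted,Knuth}. These rules form the Knuth
presentation $\Knuth_2(n)$ of the \emph{plactic monoid} $\Pl_n$.

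\subsubsection*{Syzygies}

There are usually many ways to pass between two equivalent words. For example,
both $\eta_{1,1,2}$ and $\epsilon_{1,2,2}$ turn $2211$ into $2121$. A
\emph{coherent presentation} lists enough of these coincidences, called
$3$-cells or syzygies, to account for all the others.

Hage and Malbos~\cite{HM} found two finite coherent presentations of $\Pl_n$. The
first, $\Col_3(n)$, extends the convergent presentation by columns
of~\cite{BCCL,CGM}, and its $3$-cells are hexagons indexed by triples of columns.
The second, $\Knuth_3(n)$, is their main result. It extends the Knuth
presentation by two families of these hexagons, translated into Knuth's rules.

\subsubsection*{Earlier proofs}

In~\cite{HM} the hexagons are obtained by a case analysis of Schensted's
algorithm, and the coherence of $\Col_3(n)$ follows from Squier's theorem. The
existence of the hexagons amounts to a braid relation on triples of columns. This
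relation was also established, by following the bumped letters, by
Lopatkin~\cite[Theorem~2.1]{Lopatkin} and, more briefly, by
Lebed~\cite[Proposition~4.1]{Lebed}. Other approaches to column presentations use
quadratic normalisation~\cite{DG}, commuting insertions~\cite{HMChinese} or
highest weights in crystals~\cite{Meha}.

For $\Knuth_3(n)$ the only proof we know is the original one. It applies the
homotopical reduction of~\cite{GGM} to $\Col_3(n)$ in several rounds: $3$-spheres
coming from triple branchings remove some of the $3$-cells, other $3$-cells are
collapsed along a well-founded order on the rules, and three further Tietze
transformations restore Knuth's generators and rules.

\subsubsection*{Induction on the first column}

We work with Knuth's rules from the start. To bring a word $xm$ to its tableau,
rewrite $m$ so that it begins with its first column, insert the letter $x$ in
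that column, and rewrite what remains to the right of the new first column. The
first and last stages take place on shorter words, so by induction it does not
matter how they are carried out. It remains to see that the procedure is
compatible with a Knuth rule applied to the first three letters, and this is what
the hexagons say.

Several ingredients are borrowed. Testing coherence against chosen paths to
normal forms is the method of normalisation strategies~\cite{GM}, and removing
the first factor of a normal form is in the spirit of Deligne's work on braid
monoids~\cite{Deligne}. The action of words on first columns is studied
in~\cite{AR}. Our formula for this action is a discrete Pitman transform; for the
braid relations of such transforms see~\cite{BBO}. Complementation of columns is
a classical symmetry of tableaux~\cite{LS}, and performing an insertion by a
sequence of Knuth moves is a textbook device~\cite[Section~2.1]{Fulton}.

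\subsection*{Organisation and main results of the article}

\subsubsection*{Coherent column presentation}

Section~\ref{S:Prelim} fixes the notation and states the classical results that
we use. In Section~\ref{S:Column} we derive the braid relation from the formula
for the first column, and we recover~\cite[Theorem~3.2.2]{HM}:

\begin{quote}
\textbf{Theorem~\ref{T:Col}.}
\emph{The hexagons of the critical triples make $\Col_3(n)$ a coherent
presentation of $\Pl_n$, for every $n>0$.}
\end{quote}

\subsubsection*{Knuth's coherent presentation}

In Section~\ref{S:Knuth} we write down explicitly the translation $\R$ of column
rules into Knuth's rules, which defines the $3$-cells $\R(C'_{x,v,t})$ and
$\R(D_{x,v,t})$ of $\Knuth_3(n)$. We then prove~\cite[Theorem~4.4.7]{HM} in the
following sharper form, where $\ell$ denotes the length.

\begin{quote}
\textbf{Theorem~\ref{T:Knuth}.}
\emph{For every $n>0$, $\Knuth_3(n)$ is a coherent presentation of $\Pl_n$.
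Moreover, the $3$-cells $\R(C'_{x,v,t})$ with $\ell(v)=1$ and $\R(D_{x,v,t})$
with $\ell(v)=2$ already form a homotopy basis.}
\end{quote}

The proof does not use Theorem~\ref{T:Col}. Its only external inputs are the
theorems of Knuth and Schensted stated in~\ref{SS:Classical}. From~\cite{HM} we
take the definitions and nothing else.

\section{Presentations of plactic monoids}\label{S:Prelim}

\subsection{Coherent presentations of monoids}

\subsubsection{Two-dimensional polygraphs}

A \emph{$2$-polygraph} $\Sigma_2$ consists of an alphabet and a set of rules
$\kappa:s\dfl s'$ between words. Multiplying a rule by words on both sides gives
a \emph{step} $p\kappa q:psq\dfl ps'q$. The \emph{$2$-cells} of the free
$(2,1)$-category $\Sigma_2^\top$ are the composites of steps and of their formal
inverses. We write composition from left to right with the symbol $\star$, and
$f^-$ for the inverse of $f$. Composites are taken modulo the cancellation of a
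step with its inverse and modulo the \emph{exchange law}
\[
fm\star s'g=sg\star fm'\qquad\text{for } f:s\dfl s' \text{ and } g:m\dfl m'.
\]
Two $2$-cells are \emph{parallel} if they have the same source and the same
target.

\subsubsection{Homotopy bases}

A \emph{$3$-cell} is a pair of parallel $2$-cells, called its \emph{sides}. A set
$\Sigma_3$ of $3$-cells generates a congruence $\equiv$: the least equivalence
relation on $2$-cells that identifies the two sides of each element of $\Sigma_3$
and is compatible with $\star$ and with multiplication by words. If any two
parallel $2$-cells are congruent, $\Sigma_3$ is a \emph{homotopy basis}, and
$(\Sigma_2,\Sigma_3)$ is a \emph{coherent presentation} of the monoid presented
by $\Sigma_2$.

\subsubsection{Squier's theorem}\label{SS:Squier}

Suppose that $\Sigma_2$ is \emph{convergent}: it has no infinite sequence of
steps, and every word reduces to a unique irreducible word. For each critical
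branching, that is, each minimal overlap $(f,g)$ of two steps, choose sequences
of steps $f'$ and $g'$ such that $f\star f'$ and $g\star g'$ are parallel. Then
the $3$-cells $(f\star f',g\star g')$ form a homotopy
basis~\cite[Theorem~5.2]{SOK}. We use this only for Theorem~\ref{T:Col}.

\subsection{Plactic monoids}

\subsubsection{Columns and tableaux}

Fix $n>0$. A \emph{column} is a strictly decreasing word on $[n]$. The empty word
$\emp$ counts as a column, so that columns correspond to subsets of $[n]$. A pair
$(u,v)$ of columns is \emph{normal} if $\ell(u)\geq\ell(v)$ and, for every
$k\leq\ell(v)$, the $k$-th smallest letter of $u$ is at most the $k$-th smallest
letter of $v$. We identify a \emph{tableau} with its column reading. Thus a
tableau is a word $u_1\dots u_k$, where the $u_i$ are non-empty columns and each
pair $(u_i,u_{i+1})$ is normal.

\subsubsection{The theorems of Knuth and Schensted}\label{SS:Classical}

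We use the following facts, see~\cite{Knuth,Schensted}
or~\cite[Chapters~2 and~3]{Fulton}.
\begin{enumerate}
\item[(K)] Modulo the rules~\eqref{E:Knuth}, each word $m$ is equivalent to
exactly one tableau $P(m)$.
\item[(S)] The number of columns of $P(m)$ is the greatest length of a
non-decreasing subword of $m$. Its number of rows is the greatest length of a
strictly decreasing subword of $m$.
\end{enumerate}
We write $L(m)$ for the first column of $P(m)$, with $L(\emp)=\emp$.

\subsubsection{Products of two columns}

If $u$ and $v$ are columns, then $P(uv)$ has at most two columns by~(S). We set
\[
\sigma(u,v)=(w,w'),\qquad\text{where } w=L(uv)\text{ and } P(uv)=ww'.
\]
The map $\sigma$ is idempotent and its fixed points are the normal pairs. The
column $w'$ is empty if and only if $uv$ is a column. A non-normal pair $(u,v)$
of non-empty columns has \emph{type~$1$} if $uv$ is a column, and \emph{type~$2$}
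otherwise. A triple $(u,v,t)$ is \emph{critical of type $ij$} if $(u,v)$ has
type~$i$ and $(v,t)$ has type~$j$.

\subsubsection{Column presentation}

The $2$-polygraph $\Col_2(n)$ has a generator $c_u$ for each non-empty column
$u$, and a rule
\[
\alpha_{u,v}:c_uc_v\dfl c_wc_{w'},\qquad (w,w')=\sigma(u,v),
\]
for each pair $(u,v)$ of type $1$ or $2$. Here $c_\emp$ stands for the empty
word. For all other pairs of columns, $\alpha_{u,v}$ stands for the identity of
$c_uc_v$.

\section{Coherent column presentation}\label{S:Column}

\subsection{The braid relation}

For a column $u$ and $0\leq i\leq n$, let $u[i]$ be the number of letters of $u$
that are at most $i$. These numbers determine $u$.

\begin{lemma}\label{L:First}
For every column $u$, every word $m$ and $0\leq i\leq n$,
\begin{equation}\label{E:First}
L(um)[i]=u[i]+\max_{0\leq j\leq i}\big(L(m)[j]-u[j]\big).
\end{equation}
Consequently:
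\begin{enumerate}[\bf i)]
\item $L(um)=L(uL(m))$;
\item if $L(um)=u$, then $P(um)=uP(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Erasing the letters greater than $i$ turns a tableau into a tableau, and turns a
Knuth rule into itself or into a trivial equality. By (K) and (S), $L(m)[i]$ is
therefore the greatest length of a strictly decreasing subword of $m$ with letters
at most $i$. Such a subword of $um$ takes, for some $j\leq i$, its letters greater
than $j$ from $u$ and its other letters from $m$. For a given $j$ the greatest
length is $u[i]-u[j]+L(m)[j]$. This proves~\eqref{E:First}, and i) follows since
the right-hand side depends on $m$ only through $L(m)$.

For ii), put $t=L(m)$. By i) the first entry of $\sigma(u,t)$ is $u$. Since
$\sigma$ preserves the multiset of letters, the second entry is $t$. So $(u,t)$
is normal and $uP(m)$ is a tableau.
\end{proof}

On triples of columns, let $\sigma_1$ apply $\sigma$ to the first two entries and
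$\sigma_2$ to the last two.

\begin{proposition}\label{P:Braid}
We have $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.
\end{proposition}

\begin{proof}
We compare the two images of a triple $(u,v,t)$ entry by entry. The first entry
of $\sigma_1\sigma_2(u,v,t)$ is $L(uL(vt))=L(uvt)$. It depends only on the Knuth
class of $uvt$, which $\sigma_1$ preserves, and it is not affected by a further
application of $\sigma_2$. So both images have first entry $L(uvt)$.

By~\eqref{E:First} and the conservation of letters, $\sigma(u,v)=(w,w')$ is given
by
\begin{equation}\label{E:Pitman}
w[i]=u[i]+M_i,\qquad w'[i]=v[i]-M_i,\qquad M_i=\max_{0\leq j\leq i}(v[j]-u[j]).
\end{equation}
Let $\bar u$ be the complement of $u$ in $[n]$, so that $\bar u[i]=i-u[i]$. The
pairs $(u,v)$ and $(\bar v,\bar u)$ have the same numbers $M_i$, whence
$\sigma(\bar v,\bar u)=(\overline{w'},\overline{w})$. The involution
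$(u,v,t)\mapsto(\bar t,\bar v,\bar u)$ thus conjugates $\sigma_1$ into
$\sigma_2$. The agreement of the first entries for $(\bar t,\bar v,\bar u)$ is
then the agreement of the third entries for $(u,v,t)$. Finally the second entries
agree, because the two images have the same multiset of letters.
\end{proof}

\subsubsection{Notation}\label{SS:Notation}

Whenever a triple of columns $(u,v,t)$ is under consideration, we name the columns
met on the two sides of the braid relation as follows:
\begin{align*}
\sigma(u,v)&=(e,e'), & \sigma(e',t)&=(b,b'), & \sigma(e,b)&=(a,d),\\
\sigma(v,t)&=(w,w'), & \sigma(u,w)&=(a,a'), & \sigma(a',w')&=(d,b').
\end{align*}

\begin{corollary}\label{C:Stack}
If $uv$ is a column, then $a'w'$ is a column and $\sigma(uv,t)=(a,a'w')$.
\end{corollary}

\begin{proof}
Here $(e,e')=(uv,\emp)$, so $(b,b')=(t,\emp)$. As $b'$ is empty, $a'w'$ is the
column $d$.
\end{proof}

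\subsection{Column coherent presentation}

\subsubsection{The hexagons}

By Proposition~\ref{P:Braid}, each triple of columns gives a $3$-cell
\begin{equation}\label{E:Hexagon}
\vcenter{\xymatrix@C=3.2em@R=1em{
& c_ec_{e'}c_t \ar@2[r]^-{c_e\alpha_{e',t}} \ar@{}[ddr]|-{\displaystyle\X_{u,v,t}}
& c_ec_bc_{b'} \ar@2[dr]^-{\alpha_{e,b}c_{b'}} \\
c_uc_vc_t \ar@2[ur]^-{\alpha_{u,v}c_t} \ar@2[dr]_-{c_u\alpha_{v,t}}
&&& c_ac_dc_{b'} \\
& c_uc_wc_{w'} \ar@2[r]_-{\alpha_{u,w}c_{w'}}
& c_ac_{a'}c_{w'} \ar@2[ur]_-{c_a\alpha_{a',w'}}
}}
\end{equation}
in which some arrows may be identities. By definition, $\Col_3(n)$ is $\Col_2(n)$
together with the $3$-cells $\X_{u,v,t}$ of the critical triples.

\begin{theorem}\label{T:Col}
The hexagons of the critical triples make $\Col_3(n)$ a coherent presentation of
$\Pl_n$, for every $n>0$.
\end{theorem}

\begin{proof}
In~\eqref{E:Pitman} we have $0=M_0\leq\dots\leq M_n$, and these numbers all
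vanish only if $(u,v)$ is normal. So each rule lengthens its left column. The
sequence of the lengths of the columns of a word thus increases lexicographically
at each step, while its sum is constant, and rewriting terminates. The irreducible
words are the tableaux. By (K), $\Col_2(n)$ is a convergent presentation of
$\Pl_n$. Its critical branchings are the pairs
$(\alpha_{u,v}c_t,c_u\alpha_{v,t})$ for $(u,v,t)$ critical, and we
apply~\ref{SS:Squier} to the diagrams~\eqref{E:Hexagon}.
\end{proof}

\section{Knuth's coherent presentation}\label{S:Knuth}

\subsection{Insertion by Knuth moves}

\subsubsection{Moves}\label{SS:Moves}

A \emph{move at position $k$} is a step $p\kappa q$ of $\Knuth_2(n)$ with
$\ell(p)=k-1$, or the inverse of such a step. A word $x_1x_2x_3$ is the source of
a rule $\eta$, $\eta^-$, $\epsilon$ or $\epsilon^-$ when, respectively,
\[
x_2\leq x_3<x_1,\qquad x_1\leq x_3<x_2,\qquad x_3<x_1\leq x_2,\qquad x_2<x_1\leq x_3.
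\]
These cases exclude one another. Hence a sequence of moves is determined by its
source and the list of its positions.

\subsubsection{Inserting a letter}\label{SS:Letter}

Let $x$ be a letter and $t$ a column. We define a $2$-cell
$\beta_{x,t}:xt\dfl P(xt)$ of $\Knuth_2(n)^\top$. If $xt$ is a column, it is the
identity. Otherwise write $t=t'yt''$, where $y$ is the smallest letter of $t$ with
$y\geq x$. Moves $\eta^-$ carry $x$ across $t'$, and then moves $\epsilon$ carry
$y$ across $t''$:
\[
\beta_{x,t}:\quad x\,t'\,y\,t''\;\Longrightarrow\;t'\,x\,y\,t''
\;\Longrightarrow\;t'\,x\,t''\,y.
\]
The first moves have the form $xzz'\dfl zxz'$ with $x\leq z'<z$, and the last ones
have the form $zyz'\dfl zz'y$ with $z'<z\leq y$. The target is a tableau, so
$\sigma(x,t)=(t'xt'',y)$. The positions of the moves are $1,2,\dots,\ell(t)-1$, in
this order. In particular
\begin{equation}\label{E:Rules}
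\beta_{x,zy}=\eta_{x,y,z}^-\quad\text{if } x\leq y<z,
\qquad
\beta_{x,zy}=\epsilon_{y,x,z}\quad\text{if } y<x\leq z,
\end{equation}
and every Knuth rule occurs in this way, up to inversion.

\subsubsection{Inserting a column}

For columns $u$ and $t$, we define $\beta_{u,t}:ut\dfl P(ut)$ by inserting the
letters of $u$, from right to left, in the current first column. That is,
$\beta_{\emp,t}$ is the identity and, for a column $xv$ with first letter $x$,
\begin{equation}\label{E:Rec}
\beta_{xv,t}=x\beta_{v,t}\star\beta_{x,w}w',\qquad (w,w')=\sigma(v,t).
\end{equation}
The target is $P(xvt)$ by Corollary~\ref{C:Stack}. No move is made if $ut$ is a
column, nor if $(u,t)$ is normal and $\ell(t)\leq1$.

Let $H_{u,v,t}$ be the $3$-cell obtained from~\eqref{E:Hexagon} by replacing each
generator by its column and each of the six symbols $\alpha$ by $\beta$. Its upper
and lower sides are
\[
H^{\uparrow}=\beta_{u,v}t\star e\beta_{e',t}\star\beta_{e,b}b',
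\qquad
H^{\downarrow}=u\beta_{v,t}\star\beta_{u,w}w'\star a\beta_{a',w'}.
\]

\begin{lemma}\label{L:Trivial}
Let $x$ be a letter and $v$, $t$ columns. If $xv$ or $vt$ is a column, then the
two sides of $H_{x,v,t}$ are equal.
\end{lemma}

\begin{proof}
If $xv$ is a column, then $H^\uparrow=\beta_{xv,t}$. Since $a'w'$ is a column by
Corollary~\ref{C:Stack}, $H^\downarrow$ is the right-hand side of~\eqref{E:Rec}.

Suppose that $vt$ is a column and $xv$ is not. Then $H^\downarrow=\beta_{x,vt}$.
By~\ref{SS:Letter}, $\ell(e)=\ell(v)$ and $e'$ is a letter of $v$. So $e't$ is a
column and $H^\uparrow=\beta_{x,v}t\star\beta_{e,e't}$. Write $e=e''y$ with $y$ a
letter; then $y\leq e'$, because $(e,e')$ is normal. The moves of
$\beta_{x,v}t\star e''\beta_{y,e't}$ have positions $1,\dots,\ell(vt)-1$, so this
$2$-cell is $\beta_{x,vt}$ by~\ref{SS:Moves}. The first $\ell(vt)$ letters of its
target therefore form a column, and these letters are $e''L(ye't)$. Hence
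inserting the letters of $e''$ requires no further move, that is,
$\beta_{e,e't}=e''\beta_{y,e't}$. Thus $H^\uparrow=\beta_{x,vt}$.
\end{proof}

\subsection{The extended presentation \texorpdfstring{$\Knuth_3(n)$}{Knuth3(n)}}

\subsubsection{The translation $\R$}\label{SS:R}

Hage and Malbos sort the hexagons $\X_{x,v,t}$ of critical triples whose first
entry is a letter into five families:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$A_{x,v,t}$ & $B_{x,v,t}$ & $C_{x,v,t}$ & $C'_{x,v,t}$ & $D_{x,v,t}$\\ \hline
type $11$ & type $21$ & type $12$, $(xv,t)$ not normal & type $12$, $(xv,t)$ normal
& type $22$
\end{tabular}
\end{center}
Their reduction~\cite[Sections~4.3 and~4.4]{HM} collapses the first three
families and then replaces each generator $c_u$ by the word $u$. Its effect on
$2$-cells is a $2$-functor $\R:\Col_2(n)^\top\to\Knuth_2(n)^\top$ with $\R(c_u)=u$,
subject to the following conditions.
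\begin{enumerate}
\item[(R1)] For a letter $x$, the $2$-cell $\R(\alpha_{x,t})$ is an identity if
$xt$ is a column, and $\R(\alpha_{x,zy})$ is the Knuth move~\eqref{E:Rules} if
$x\leq z$ and $y<z$.
\item[(R2)] The two sides of each $3$-cell $A_{x,v,t}$, $B_{x,v,t}$ or $C_{x,v,t}$
have the same image under $\R$.
\end{enumerate}
By definition, $\Knuth_3(n)$ is $\Knuth_2(n)$ together with all the $3$-cells
$\R(C'_{x,v,t})$ and $\R(D_{x,v,t})$. The next proposition makes this definition
independent of the reduction.

\begin{proposition}\label{P:R}
Exactly one $2$-functor satisfies \textup{(R1)} and \textup{(R2)}. It sends each
rule $\alpha_{u,t}$ to $\beta_{u,t}$.
\end{proposition}

\begin{proof}
Define $\R$ by this formula. Then (R1) holds, and for all columns $u$ and $t$,
\begin{equation}\label{E:Agree}
\R(\alpha_{u,t})=\beta_{u,t}\quad\text{unless $(u,t)$ is normal and $\ell(t)\geq2$.}
\end{equation}
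No exceptional pair occurs in the hexagons of (R2). Indeed, $(v,t)$ is not normal,
and the first entries of $(x,v)$, $(e',t)$, $(x,w)$ and $(a',w')$ have length at
most~$1$. The remaining pair $(e,b)$ is not normal: in the families $A$ and $C$ it
is $(xv,t)$, and in the family $B$ the column $b=e't$ has at least two letters
whereas $d=a'$ has one. So $\R$ sends these hexagons to $H_{x,v,t}$, and (R2)
follows from Lemma~\ref{L:Trivial}.

Conversely, let $\R$ satisfy (R1) and (R2). If $(xv,t)$ is not normal and $v$ is
not empty, then $(v,t)$ is not normal. So $\X_{x,v,t}$ belongs to the family $A$
or $C$, and it gives
\[
\R(\alpha_{xv,t})=x\R(\alpha_{v,t})\star\R(\alpha_{x,w})w',
\]
which is the recursion~\eqref{E:Rec}. It thus suffices to determine
$\R(\alpha_{x,s})$ for a letter $x$ and a column $s$. Condition (R1) does so unless
$\ell(s)\geq3$ and $xs$ is not a column. In that case write $s=vt$ with
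$\ell(v)=2$. As in the proof of Lemma~\ref{L:Trivial}, the $3$-cell $B_{x,v,t}$
gives $\R(\alpha_{x,s})=\R(\alpha_{x,v})t\star e''\R(\alpha_{y,e't})$. Since $e't$
is shorter than $s$, we conclude by induction on $\ell(s)$.
\end{proof}

\subsection{Coherence of Knuth's relations}

\begin{theorem}\label{T:Knuth}
For every $n>0$, $\Knuth_3(n)$ is a coherent presentation of $\Pl_n$. Moreover,
the $3$-cells $\R(C'_{x,v,t})$ with $\ell(v)=1$ and $\R(D_{x,v,t})$ with
$\ell(v)=2$ already form a homotopy basis.
\end{theorem}

The second assertion implies the first. From now on, $\equiv$ is the congruence
generated by the $3$-cells named in the second assertion.

\begin{lemma}\label{L:Hex}
Let $v=zy$ be a column of length $2$ and let $x\leq z$. For every column $t$, the
two sides of $H_{x,v,t}$ are congruent.
\end{lemma}

\begin{proof}
If $(x'y',s)$ is a normal pair of columns of length $2$, then the sides of
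$\R(C'_{x',y',s})$ are the identity and $\beta_{x'y',s}$. Together
with~\eqref{E:Agree}, this gives $\beta_{u,s}\equiv\R(\alpha_{u,s})$ for all
columns $u$ and $s$ with $\ell(u)\leq2$. Since $\ell(e)=2$, this applies to the six
pairs of our hexagon, and we may replace $H_{x,v,t}$ by $\R(\X_{x,v,t})$ when
convenient.

If $(v,t)$ has type $2$, then $\R(\X_{x,v,t})$ is the generator $\R(D_{x,v,t})$. If
$(v,t)$ has type $1$, we use Lemma~\ref{L:Trivial}. If $(v,t)$ is normal, then
$(w,w')=(v,t)$, so $(a,a')=(e,e')$ and $d=b$. Hence $(e,b)$ is normal, and both
sides of $\X_{x,v,t}$ equal $\alpha_{x,v}c_t\star c_e\alpha_{e',t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Knuth}]
We prove by induction on $N$ that any two parallel $2$-cells between words of
length $N$ are congruent. This is clear for $N=0$. Let $N\geq1$.

\medskip\noindent\textbf{Step 1. Standard $2$-cells.}
Let $u$ be a non-empty column and $m$ a word with $\ell(um)=N$. Put $t=L(m)$ and
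$(a,a')=\sigma(u,t)$. We call \emph{standard for $(u,m)$} any $2$-cell of the form
\[
um\;\odfl{uf}\;utr\;\odfl{\beta_{u,t}r}\;aa'r\;\odfl{ag}\;aP(a'r),
\]
where $r$ is a word and $f:m\dfl tr$ and $g:a'r\dfl P(a'r)$ are arbitrary
$2$-cells. Standard $2$-cells exist, because $P(m)$ begins with $t$. Their target
is $P(um)$ by Lemma~\ref{L:First}, since $L(aa'r)=L(um)=L(ut)=a$.

Any two of them are congruent. Indeed, let $(\tilde r,\tilde f,\tilde g)$ be
another choice. Lemma~\ref{L:First}~ii) gives $tP(r)=P(m)=tP(\tilde r)$, so there
is a $2$-cell $h:r\dfl\tilde r$. As $u$ and $a$ are not empty, the words $m$ and
$a'r$ have length less than $N$. The induction hypothesis gives
$\tilde f\equiv f\star th$ and $g\equiv a'h\star\tilde g$. By the exchange law,
\[
u\tilde f\star\beta_{u,t}\tilde r\star a\tilde g
\;\equiv\; uf\star\beta_{u,t}r\star aa'h\star a\tilde g
\;\equiv\; uf\star\beta_{u,t}r\star ag.
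\]
We write $\nu(u,m)$ for any standard $2$-cell for $(u,m)$. Since $f$ is arbitrary,
\begin{equation}\label{E:Inner}
\nu(u,m)\equiv uk\star\nu(u,m')\qquad\text{for every $2$-cell } k:m\dfl m'.
\end{equation}

\medskip\noindent\textbf{Step 2. Crossing a hexagon.}
Let $u$ and $v$ be columns with $u\neq\emp$, let $m$ be a word with $\ell(uvm)=N$,
and put $t=L(m)$. We claim that, if the two sides of $H_{u,v,t}$ are congruent,
then
\begin{equation}\label{E:Cross}
\nu(u,vm)\equiv\beta_{u,v}m\star\nu(e,e'm).
\end{equation}
By~\eqref{E:Inner} and the exchange law we may replace $m$ by $P(m)$, and so assume
that $m=tr$. Lemma~\ref{L:First}~i) gives $L(vm)=w$ and $L(e'm)=b$. Choose a
$2$-cell $g:db'r\dfl P(db'r)$. Then
\begin{align*}
H^\downarrow r\star ag
&=u\beta_{v,t}r\star\beta_{u,w}w'r\star a(\beta_{a',w'}r\star g),\\
H^\uparrow r\star ag
&=\beta_{u,v}m\star\big(e\beta_{e',t}r\star\beta_{e,b}b'r\star ag\big).
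\end{align*}
The first line is standard for $(u,vm)$, and the bracket in the second line is
standard for $(e,e'm)$. This proves~\eqref{E:Cross}.

\medskip\noindent\textbf{Step 3. Compatibility with moves.}
For a word $s=xm$ of length $N$ with first letter $x$, put $\nu_s=\nu(x,m)$. We
show that
\begin{equation}\label{E:Strategy}
\nu_s\equiv\kappa\star\nu_{s'}\qquad\text{for every move }\kappa:s\dfl s'.
\end{equation}
If the position of $\kappa$ is greater than $1$, this is~\eqref{E:Inner}.
Otherwise, after replacing $\kappa$ by its inverse if necessary,
\eqref{E:Rules} gives
\[
\kappa=\beta_{x,zy}m:\;xzym\dfl ee'm,\qquad x\leq z,\quad y<z,
\]
where $e=e_2e_1$ is a column of two letters. We apply~\eqref{E:Cross} to the pair
$(x,zy)$, as Lemma~\ref{L:Hex} allows, and to the pair $(e_2,e_1)$, as
Lemma~\ref{L:Trivial} allows. Since $\sigma(e_2,e_1)=(e,\emp)$ and
$\beta_{e_2,e_1}$ is an identity, we obtain
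\[
\nu_s\equiv\kappa\star\nu(e,e'm)
\qquad\text{and}\qquad
\nu_{s'}=\nu(e_2,e_1e'm)\equiv\nu(e,e'm).
\]
This proves~\eqref{E:Strategy}.

Every $2$-cell $f:s\dfl s'$ is a composite of moves, so~\eqref{E:Strategy} gives
$f\equiv\nu_s\star\nu_{s'}^-$. The right-hand side depends only on $s$ and $s'$,
which completes the induction.
\end{proof}

\subsubsection{Example: the monoid $\Pl_2$}

In rank $2$ the only critical triple is $(2,1,21)$. The sides of
$\R(C'_{2,1,21})$ are the identity of $2121$ and
\[
\beta_{21,21}:\quad
2121\;\odfl{2\eta_{1,1,2}^-}\;2211\;\odfl{\epsilon_{1,2,2}1}\;2121.
\]
So the coincidence noted in the introduction generates all the syzygies.

\subsubsection{Number of $3$-cells}

The families $C'$ and $D$ have $7+17=24$ members for $n=3$ and $31+211=242$ members
for $n=4$, in agreement with~\cite[Table~1]{HM}. The smaller homotopy basis of
Theorem~\ref{T:Knuth} keeps $6+17=23$ and $20+156=176$ of them. In general it has
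at most $n^4+n^32^n$ elements, since only one of the indexing columns can have more
than two letters.

\end{document}
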